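\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\title[Equilibrium on higher-dimensional spheres]{Point Charges on Higher-Dimensional Spheres and Equilibrium Supports with Infinitely Many Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of the equilibrium support on $\Sd$ in the field of a point charge for the Riesz exponents $0\le s<d-2$, where the maximum principle fails ($s=0$ is the logarithmic case). The support is a spherical cap exactly when $s\ge d-4$. For $s<d-4$, a weak charge leaves a cap together with infinitely many parallel spheres converging to its rim. Thus the finiteness theorems for logarithmic equilibrium in real analytic fields on the line and in the plane fail in every dimension $d\ge5$. When $d-s\ge6$ is an even integer, we describe the support for any number of weak charges, and we prove that for a generic smooth field the support has no regular boundary point at all. Finally, for the fields $|x|^\gamma$ on $\R^d$ and $0\le s<d-4$, the support is either one sphere or has infinitely many components.
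\end{abstract}

\maketitle

\section{Introduction to the problem}

Let a unit charge move freely on the sphere $\Sd\subset\R^{d+1}$, with logarithmic or Riesz $s$-interaction, and fix some positive point charges on the sphere. The free charge retreats from them. What set does it occupy at equilibrium?

For logarithmic interaction on $\mathbb S^2$ the answer is well understood. One charge clears a cap \cite{Dr}, and several weak charges clear disjoint caps \cite{BDSW}. Legg and Dragnev \cite{LD} proved that an arbitrary configuration clears a union of quadrature domains, so that the support has an algebraic boundary. In higher dimensions, one charge clears a cap when $d-2\le s<d$ \cite{DS,BDS1}, and several weak charges clear disjoint caps when $s=d-2$ \cite{BDSW}.

These results rest on balayage and the maximum principle, which are not available for $s<d-2$ (see \cite[Section 2]{BDS2}). This leaves out the logarithmic interaction on every sphere of dimension $d\ge3$. To our knowledge, the support has not been determined there even for one charge.

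One might expect the same kind of answer. In a real analytic field the logarithmic equilibrium support on the line is a finite union of intervals \cite{DKM}, and Sakai's theorem \cite{Sa} gives the corresponding finiteness in the plane for strictly subharmonic fields. For the classical obstacle problem, which corresponds to $s=d-2$, the free boundary is generically smooth in dimensions up to four \cite{Mo,FRS}.

We show that this picture breaks down at a sharp threshold. For $s\ge d-4$, one charge still clears a cap. For $s<d-4$ it never does. The support is then either a finite union of parallel $(d-1)$-spheres, or a cap together with an \emph{infinite} sequence of parallel spheres converging to its rim. The second case occurs for all weak charges (Theorem \ref{one}). For logarithmic interaction the change takes place between $\mathbb S^4$ and $\mathbb S^5$.

The breakdown is not caused by symmetry. Suppose that $d-s\ge6$ is an even integer. Then each of several weak charges, in any position, is surrounded by its own infinite family of spheres (Theorem \ref{many}). Moreover, for a generic smooth field there is no point near which the support is one side of a smooth hypersurface (Theorem \ref{generic}).

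The closest earlier work below $s=d-2$ concerns the fields $|x|^\gamma$ on $\R^d$. Chafa\"i, Saff and Womersley \cite{CSW} solved the case $s=d-4$, where mass condenses on a sphere. Chafa\"i, Matzke, Saff, Vu and Womersley \cite{CMSVW} found the exponents $\gamma$ for which the support is a single sphere. For $0\le s<d-4$ we prove that \emph{all} the remaining exponents give infinitely many components (Theorem \ref{power}). Radial fields for which the support is a ball are studied in \cite{BFMS}.

The phenomenon has relatives elsewhere. Carrillo and Shu \cite{CS} obtained fractal supports for specially designed kernels. In optimal control, Robbins \cite{Ro} found that a trajectory under a third order state constraint can touch the constraint infinitely often before following it. Our spheres are an analogue of those touching points, for an operator which is in general nonlocal.

Section \ref{back} collects background. Section \ref{radial} classifies radial supports. Section \ref{local} shows, without a maximum principle, that weak charges have small regions of influence. Section \ref{charges} combines the two to treat point charges, Section \ref{nosym} treats generic fields, and Section \ref{examples} gives examples in $\R^d$.

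\section{Potential Theory Background}\label{back}

\subsection{Frostman's Conditions}
Throughout,
\[0\le s<d-2,\qquad m=\frac{d-s}{2}>1 .\]
The threshold $s=d-4$ is $m=2$. Let $K(x)=|x|^{-s}$ for $s>0$ and $K(x)=-\log|x|$ for $s=0$. Write $U^\mu=K*\mu$ and $\E(\mu)=\int U^\mu d\mu$. On $\Sd$ the external field $Q$ will be either smooth or of the form
\begin{equation}\label{Q}
Q(x)=\sum_{i=1}^nq_iK(x-a_i),\qquad a_i\in\Sd,\quad q_i>0,\quad q=\sum_iq_i .
\end{equation}
On $\R^d$ we call $Q$ admissible if it is continuous and $Q+K\to\infty$ at infinity. The following is standard; see \cite{ST,DS,BDS2,CMSVW}.

\begin{thm}\label{frost}
For these fields, $\E(\mu)+2\int Q\,d\mu$ has a unique minimizer $\mu$ among probability measures. Its support $\Sigma$ is compact and contains no $a_i$. With $F=\E(\mu)+\int Q\,d\mu$, the function $w=U^\mu+Q-F$ satisfies
\begin{equation}\label{F}
w\ge0\ \text{ quasi-everywhere},\qquad w\le0\ \text{ on the support of }\mu .
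\end{equation}
Conversely, a compactly supported probability measure of finite energy which satisfies \eqref{F} for some constant $F$ is the minimizer.
\end{thm}

\subsection{Inverting the Potential on the Sphere}
Let $\sigma$ be normalized surface measure. We identify a function $f$ with the measure $f\sigma$, and write $H^r$ for the Sobolev spaces. The map $f\mapsto U^f$ multiplies spherical harmonics of degree $\ell\ge1$ by a positive constant times $\Gamma(\ell+\frac s2)/\Gamma(\ell+d-\frac s2)$; see \cite[Section 2]{MM}. Let $P$ be its inverse on these harmonics, and put $P1=0$. Then $PU^\eta=\eta-\eta(\Sd)\sigma$. We use three standard facts.

\smallskip
(P1) $\langle Pu,u\rangle+(\int u\,d\sigma)^2$ is comparable to $\|u\|_{H^m}^2$. Positive measures $\eta,\eta'$ of finite energy belong to $H^{-m}$, and $\langle U^\eta,\eta'\rangle=\int U^\eta d\eta'$.

(P2) $P$ is a self-adjoint pseudodifferential operator of order $2m$ \cite[Chapter XII]{Ta}. Hence its kernel is $O(|x-y|^{-d-2m})$ off the diagonal. Also, for some $N$ and all smooth real $\eta$,
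\[|\langle Pu,\eta^2u\rangle-\langle P(\eta u),\eta u\rangle|=\tfrac12|\langle[[P,\eta],\eta]u,u\rangle|\le C\|\eta\|_{C^N}^2\|u\|_{H^{m-1}}^2 .\]

(P3) If $m$ is an integer, then for a suitable constant $\kappa$ the operator $\cP u=Pu+\kappa\int u\,d\sigma$ is a polynomial of degree $m$ in the Laplacian.

\smallskip
By \eqref{F} and (P1), the equilibrium measure satisfies
\begin{equation}\label{eq}
Pw=\mu-1+PQ,\qquad\langle\mu,\eta^2w\rangle=0
\end{equation}
for every smooth $\eta$ supported where $Q$ is smooth.

\subsection{Radial Potentials and Fractional Integrals}
For $a>0$ and measures on $[0,\infty)$, put
\[I^ay(t)=\frac1{\Gamma(a)}\int(t-\tau)_+^{a-1}dy(\tau),\qquad J^a\nu(t)=\frac1{\Gamma(a)}\int(\tau-t)_+^{a-1}d\nu(\tau).\]
Both families are semigroups, and $\int J^a\nu\,dy=\int I^ay\,d\nu$ whenever the double integral converges absolutely. The $I^a$ extend to a convolution group, $a\in\R$, on distributions supported in $[0,\infty)$. For $0<\theta<1$ and compactly supported functions, $I^\theta$ maps $C^\theta$ into $C^\beta_{\rm loc}$ for all $\beta<\min(2\theta,1)$, and $I^{-\theta}$ maps $C^\beta$ into continuous functions when $\beta>\theta$. See \cite{SKM}.

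We write radial functions and measures on $\R^d$ in the variable $t=|x|^2$. Let $G(t,\tau)$ be the potential at $|x|^2=t$ of the uniform probability measure on $|x|^2=\tau$. For $s>0$ and $t\le\tau$ it equals $\tau^{-s/2}\,{}_2F_1(1-m,\frac s2;\frac d2;\frac t\tau)$. Euler's integral and the symmetry of $G$ give, for all $t,\tau>0$,
\[G(t,\tau)=c_s(t\tau)^{1-d/2}\int_0^\infty(t-r)_+^{m-1}(\tau-r)_+^{m-1}r^{s/2-1}dr,\qquad c_s=\frac{\Gamma(d/2)}{\Gamma(m)\Gamma(s/2)} .\]
This classical type of factorization goes back to Copson \cite{Co}. Define
\[Tf(t)=\int_0^1(1-x)^{m-1}x^{s/2-1}\big(f(tx)-f(0)\big)\,dx .\]
For a compactly supported radial measure $\lambda\ge0$ with $U^\lambda(0)<\infty$ we obtain
\begin{equation}\label{fact}
U^\lambda-U^\lambda(0)=Th,\qquad h(t)=c_s\int\tau^{-s/2}\Big(1-\frac t\tau\Big)_+^{m-1}d\lambda(\tau)=J^m\nu(t),
\end{equation}
where $d\nu=c_s\Gamma(m)\tau^{1-d/2}d\lambda$. Dividing $G(t,\tau)-G(0,\tau)$ by $s$ and letting $s\to0$ shows that \eqref{fact} also holds for $s=0$, with $c_0=1/2$.

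We say that a radial field is of \emph{Bernstein type} if $Q=Q(0)+Tg$, where $g$ is continuous on $[0,\infty)$, $Tg$ is finite, and
\begin{equation}\label{bern}
(-1)^jg^{(j)}<0\quad\text{on }(0,\infty)\text{ for all }j\ge1 .
\end{equation}
Since $T$ maps $t^{\gamma/2}$ to a positive multiple of itself, $|x|^\gamma$ is of Bernstein type for $0<\gamma<2$. Our other example, again by Euler's integral, is
\begin{equation}\label{g}
g(t)=-(1+t)^{-d/2},\qquad Tg(t)=\begin{cases}c_s^{-1}\big(1-(1+t)^{-s/2}\big),&s>0,\\ \log(1+t),&s=0.\end{cases}
\end{equation}

\section{Radial Supports via Fractional Integration}\label{radial}

\begin{thm}\label{structure}
Let $0\le s<d-4$ and let $Q$ be of Bernstein type. Let $\lambda\ne0$ be a compactly supported radial positive measure on $\R^d$ of finite energy, such that $w=U^\lambda+Q-F$ satisfies \eqref{F} for some constant $F$.

If $0\notin\operatorname{supp}\lambda$, the support is a finite union of spheres. If $0\in\operatorname{supp}\lambda$, there is an infinite sequence $r_1>r_2>\cdots$ with limit $r_\infty\ge0$ such that
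\[\operatorname{supp}\lambda=\{|x|\le r_\infty\}\cup\bigcup_{j=1}^\infty\{|x|=r_j\}.\]
\end{thm}

We first pass to one variable. The function $G(t,\tau)$ is continuous and decreasing in $t$, and $U^\lambda(0)<\infty$, by \eqref{F} if $0$ is in the support. Hence $w$ is continuous on $[0,\infty)$, nonnegative, and zero on the support.

Let $h,\nu$ be as in \eqref{fact}. The function $h$ is bounded. Put $H=h+g+\mathrm{const}$, choosing the constant so that $H(0)=c_sw(0)$ if $s>0$, and $H(0)=0$ if $s=0$. Let $y$ be the measure with density $t^{s/2-1}H(t)$, to which we add the atom $w(0)\delta_0$ if $s=0$. It is locally finite because $Th$ and $Tg$ are finite. On $(0,\infty)$ we identify $y$ with its density. Now $w=w(0)+TH$ becomes
\begin{equation}\label{W}
W:=\frac{t^{d/2-1}w}{\Gamma(m)}=I^my\ge0,\qquad W=0\ \text{ on }\operatorname{supp}\nu .
\end{equation}

Write $m=k+\theta$ with $k$ an integer and $0<\theta\le1$. The hypothesis $s<d-4$ says that $k\ge2$. Let $D=-d/dt$. On $(0,\infty)$ we have $H\in C^{k-1}$. The function $H^{(k-1)}$ is locally $\theta$-H\"older and locally absolutely continuous, and
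\begin{equation}\label{Hk}
D^kH=J^\theta\nu+D^kg .
\end{equation}
On an interval free of $\operatorname{supp}\nu$, the function $J^\theta\nu$ is smooth and nondecreasing, because $\theta\le1$. By \eqref{bern},
\begin{equation}\label{sign}
D^{k+1}H<0\quad\text{on }(0,\infty)\setminus\operatorname{supp}\nu .
\end{equation}

The first lemma says that a ball cannot be followed by a gap.

\begin{lem}\label{nogap}
If $b>0$ and $w=0$ on $[0,b]$, then $(0,b]\subset\operatorname{supp}\nu$, and $b$ is a limit of points of $\operatorname{supp}\nu$ larger than $b$.
\end{lem}

\begin{proof}
By \eqref{W}, $y=0$ on $[0,b]$. So $H=0$ there, and \eqref{sign} gives the first claim. Also $H^{(j)}(b)=0$ for $j\le k-1$.

Suppose that $(b,c)$ is a component of the complement of $\operatorname{supp}\nu$. If $c=\infty$, then $H'(b)=g'(b)>0$, which is impossible since $k\ge2$. So $c<\infty$. By \eqref{sign} and Rolle's theorem, $H$ has at most one zero in $(b,c)$. Hence there is an affine function $\ell$ with $\ell H>0$ on $(b,c)$, apart from at most one point. But the $C^1$ function $W\ge0$ vanishes at $c$, so $I^my(c)=I^{m-1}y(c)=0$. A linear combination of these two equations reads
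\[\int_b^c(c-t)^{m-2}\,t^{s/2-1}\,\ell(t)H(t)\,dt=0,\]
a contradiction.
\end{proof}

The second lemma says that the support can accumulate only in a central ball.

\begin{lem}\label{accum}
If $b>0$ is an accumulation point of zeros of $w$, then $w=0$ on $[0,b]$.
\end{lem}

\begin{proof}
Put
\[W_1=W\one_{[0,b]},\qquad y_1=I^{-m}W_1,\qquad y_2=y-y_1 .\]
Then $y_1=y$ on $[0,b)$. Near $b$ we have $W\in C^{2k-1}$. By Rolle's theorem each $W^{(j)}$, $j\le2k-1$, vanishes at $b$ and at other points arbitrarily close to $b$.

If $\theta=1$, it follows that $y_1=y\one_{[0,b]}$. If $\theta<1$, the mapping properties of $I^{\pm\theta}$ show that $W^{(2k-1)}$, and therefore $W_1^{(2k-1)}$, is H\"older near $b$ with an exponent larger than $\theta$. They then show that $y_1\in C^{k-1}$ near $b$. In this case
\begin{equation}\label{y1}
y_1(t)=\frac1{\Gamma(-m)}\int_0^b(t-\tau)^{-m-1}W(\tau)\,d\tau\qquad(t>b).
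\end{equation}
In both cases $y_1$ is a measure with $\int(1+t)\,d|y_1|<\infty$. Put
\[H_i=t^{1-s/2}y_i,\qquad E=\int_0^\infty H_1^2\,t^{s/2-1}dt .\]
It suffices to prove $E\le0$. Indeed, then $H=0$ on $[0,b]$, so $w$ is constant there, and $w(b)=0$.

For $\theta<1$ we need a representation of $H_1$. The function
\[t^{1-s/2}(t-\tau)^{-m-1}=t^{-s/2}\Big(1+\frac\tau{t-\tau}\Big)(t-\tau)^{-m}\]
is completely monotone in $t>\tau$ and tends to zero at infinity. The sign of $\Gamma(-m)$ is $(-1)^{k+1}$, and $J^me^{-\xi t}=\xi^{-m}e^{-\xi t}$. So \eqref{y1} and Bernstein's theorem \cite{SSV} give a function $\rho\ge0$ on $(b,\infty)$ such that
\begin{equation}\label{rho}
H_1=(-1)^{k+1}J^m\rho\quad\text{on }(b,\infty).
\end{equation}
We extend $\rho$ by zero.

\smallskip
CASE 1: $\theta=1$, or $k$ is odd.

Taking Laplace transforms in $W_1=I^my_1$ gives
\[\int e^{-\xi t}dy_1=\xi^m\int e^{-\xi t}W_1\,dt\ge0\qquad(\xi>0).\]
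Letting $\xi\to0$, we get $\int dy_1=\int t\,dy_1=0$. By \eqref{bern} and \cite[Theorem 3.2]{SSV}, $g(t)=g(0)+at+\int(1-e^{-\xi t})\,d\pi(\xi)$ with a measure $\pi\ge0$. Hence $\int g\,dy_1\le0$. Also $\int h\,dy_1=\int W_1\,d\nu=0$. Since $H_2y_1=H_1y_2$, and $H(0)=0$ when $y$ has an atom, we conclude that
\[0\ge\int H\,dy_1=E+\int_b^\infty H_1y_2\,dt .\]
The last integral converges absolutely, since $H=O(t)$ and $y_1=O(t^{-m-1})$. It vanishes if $\theta=1$. If $\theta<1$ and $k$ is odd, it equals $\int\rho\,I^my_2\,dt=\int_b^\infty\rho W\,dt\ge0$, by \eqref{rho}. Thus $E\le0$.

\smallskip
CASE 2: $\theta<1$ and $k$ is even.

Now the last integral has the wrong sign, and we need one more derivative at $b$. By \eqref{y1}, $y_1^{(k)}$ is monotone on $(b,\infty)$ and has a limit $y_1^{(k)}(b+)\in[-\infty,0]$. By \eqref{Hk}, $y^{(k)}$ is bounded below near $b$. We claim that
\begin{equation}\label{claim}
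y_1^{(k)}(b+)\ge\liminf_{t\uparrow b}y^{(k)}(t).
\end{equation}

Let $c$ be smaller than the right side. Choose $\delta>0$ so that $f=(y^{(k)}-c)\one_{(b-\delta,b)}$ is nonnegative, and put $f_+=(y^{(k)}-c)\one_{(b,\infty)}$. On $(b-\delta,\infty)$, $y$ differs from $I^k(f+f_+)$ by a polynomial. Therefore, near $b$,
\[W=\widetilde W+I^{m+k}f_+,\qquad\widetilde W=I^{m+k}f+S,\]
with $S$ smooth. The function $u=I^\theta f+S^{(2k)}$ is lower semicontinuous, and almost everywhere near $b$
\[\widetilde W^{(2k)}=u,\qquad W^{(2k)}\ge u-C|t-b|^\theta .\]
If $u(b)>0$, then $W^{(2k-1)}$ would be strictly increasing near $b$, although its zeros accumulate there. So $u(b)\le0$.

Since $f\ge0$ is supported to the left of $b$ and $\theta<1$, we have $I^\theta f(t)\le I^\theta f(b)$ for $t>b$. Hence $u(t)\le C(t-b)$. The derivatives of $\widetilde W$ of order less than $2k$ vanish at $b$, because $\widetilde W=W$ on the left. Thus
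\[\widetilde W(t)\le C(t-b)^{2k+1}\qquad(t>b\text{ close to }b).\]
On the other hand, $y_2$ is $C^{k-1}$ near $b$ and vanishes on the left. So for $t>b$ we have $W=I^my_2=I^{m+k}[(y^{(k)}-y_1^{(k)})\one_{(b,\infty)}]$, that is,
\[\widetilde W=I^{m+k}\big[(c-y_1^{(k)})\one_{(b,\infty)}\big].\]
If $y_1^{(k)}(b+)<c$, this is at least a positive multiple of $(t-b)^{2k+\theta}$, a contradiction. This proves \eqref{claim}.

The derivatives of $H$ and $H_1$ up to order $k-1$ agree at $b$. By Leibniz's rule, \eqref{claim} therefore holds with $H_1,H$ in place of $y_1,y$. Let $\nu_+=\nu\one_{[b,\infty)}$. Using \eqref{Hk}, \eqref{rho} and Fatou's lemma, we obtain
\begin{equation}\label{top}
\lim_{t\uparrow b}J^\theta\nu_+(t)+J^\theta\rho(b)+D^kg(b)\le0 .
\end{equation}
In particular $\rho$ is integrable near $b$, and $J^m\rho$ is bounded on $[0,\infty)$.

Consider
\[R=J^m(\nu_++\rho)+(H-h).\]
It is $C^{k-1}$ on $(0,\infty)$ and equals $H_2$ on $(b,\infty)$. So its derivatives up to order $k-1$ vanish at $b$. On $(0,b)$, the function $D^kR=J^\theta(\nu_++\rho)+D^kg$ is increasing, and it is nonpositive by \eqref{top}. Hence $D^kR=-J^1\beta$ there, for a positive measure $\beta$ on $(0,b]$, and $R=-J^{k+1}\beta$ on $[0,b]$. As $R$ is bounded on $[0,b]$,
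\[\int_{[0,b]}R\,dy=-\int I^{k+1}y\,d\beta=-\int I^{1-\theta}W\,d\beta\le0 .\]
Finally, $H-R=J^m(\nu-\nu_+-\rho)$, and $W_1$ vanishes on $\operatorname{supp}\nu$ and on $(b,\infty)$. Therefore
\[0=\int(H-R)\,dy_1=E-\int_{[0,b]}R\,dy\ge E .\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Suppose first that the zeros of $w$ have no positive accumulation point. If $0$ is not in the support, then the compact set $\operatorname{supp}\nu$ is finite. If $0$ is in the support, it is not isolated there, since $\lambda$ has no atoms. This gives the second alternative with $r_\infty=0$.

Otherwise, Lemmas \ref{accum} and \ref{nogap} show that all positive accumulation points lie in the support, so there is a largest one, $b$. By the same lemmas, the support contains $[0,b]$, and its part in $(b,\infty)$ is infinite. That part is bounded and accumulates only at $b$.
\end{proof}

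\section{Regions of Influence via an Energy Estimate}\label{local}

We return to $\Sd$, with no symmetry assumed. The next lemma replaces the comparison principle. Its proof is an iteration in the manner of De Giorgi. Energy methods have been used to prove compactness of supports in higher order differential problems; see for instance \cite{Be}. Caps are measured here by geodesic radius.

\begin{lem}\label{core}
For each $\delta\in(0,1)$ there is $\varepsilon_0=\varepsilon_0(d,s,\delta)>0$ with the following property. Let $Q$ be smooth on a cap $B$ of radius $\delta$, with $PQ\le1/4$ there, and let $\|w\|_{L^1(\Sd)}+\|w\|_{H^m(B)}\le\varepsilon_0$. Then $w=0$ a.e. and $\mu\ge\sigma/4$ on the concentric cap of radius $\delta/4$.
\end{lem}

\begin{proof}
The constants $C>1$ below depend only on $d,s,\delta$. Let $B_j$ be the concentric cap of radius $\delta(1+2^{-j})/2$. Choose $\chi_j\in C_c^\infty(B_j)$ with $0\le\chi_j\le1$, $\chi_j=1$ on $B_{j+1}$, and derivatives of order $r$ of size $O(2^{jr})$. Put
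\[Y_j=\|\chi_jw\|_{H^m}^2+\int\chi_j^2w\,d\sigma .\]
Fix $j$, and let $u=\chi_{j+1}w$ and $\eta=\chi_{j+3}$. Then $\|u\|_{L^1}\le Y_j$ and $\|u\|_{H^m}^2\le C^{j+1}Y_j$. Since $L^1\subset H^{-d}$, interpolation gives a number $a\in(0,1)$ with
\[\|u\|_{H^{m-1}}^2\le C\|u\|_{H^m}^{2-2a}\|u\|_{L^1}^{2a}\le C^{j+1}Y_j^{1+a}.\]
The function $w-u$ vanishes on $B_{j+2}$. Split it over the complement of $B_1$ and the rings $B_i\setminus B_{i+1}$, $1\le i\le j+1$. The kernel bound in (P2) gives
\begin{equation}\label{tail}
|P(w-u)|\le C\|w\|_{L^1}+\sum_{i=0}^jC^{i+1}Y_i\quad\text{on }B_{j+3}.
\end{equation}
Suppose that the right side is at most $1/2$. By \eqref{eq} we have $\langle Pw,\eta^2w\rangle\le-\frac34\int\eta^2w\,d\sigma$, and so
\[\langle Pu,\eta^2u\rangle+\tfrac14\int\eta^2w\,d\sigma\le0 .\]
Using (P2), (P1) and $(\int\eta w\,d\sigma)^2\le Y_j^2\le Y_j^{1+a}$, we get
\begin{equation}\label{iter}
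Y_{j+3}\le C^{j+1}Y_j^{1+a}.
\end{equation}

Fix one constant $C$ for \eqref{tail} and \eqref{iter}. Take $\Lambda\ge2C$ with $\Lambda^a\ge C$, and then $\varepsilon>0$ with $C\varepsilon^a\le\Lambda^{-3}$ and $3C\varepsilon\le1/2$. If $\varepsilon_0$ is small, then $\|w\|_{L^1}\le\varepsilon$ and $Y_j\le\varepsilon\Lambda^{-j}$ for $j\le2$. By induction, the right side of \eqref{tail} is always at most $1/2$, and $Y_j\le\varepsilon\Lambda^{-j}$ for all $j$.

Hence $w=0$ a.e. on the cap of radius $\delta/2$. On the cap of radius $\delta/4$ we then have $|Pw|\le C\|w\|_{L^1}\le1/2$, after decreasing $\varepsilon_0$. So $\mu=1-PQ+Pw\ge1/4$ there.
\end{proof}

\begin{thm}\label{influence}
Let $0\le s<d-2$. For every $\delta\in(0,1)$ there is $q_0=q_0(d,s,\delta)>0$ such that the following holds for all fields \eqref{Q} of total charge $q\le q_0$. The set of points at distance at least $\delta$ from all the charges is contained in $\Sigma$, and $w=0$ a.e. on this set.
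\end{thm}

\begin{proof}
Since $U^\sigma$ is constant, comparing $\mu$ with $\sigma$ gives
\[\E(\mu-\sigma)+2\int Q\,d\mu\le2q\,\E(\sigma).\]
Since $Q\ge-q\log2$, both terms on the left are $O(q)$. Hence $F=\E(\sigma)+O(q)$, and $U^{\mu-\sigma}=O(\sqrt q)$ in $H^m$. Moreover, $Q=O(q)$ in $L^1$, and also in $H^m(B)$ for every cap $B$ of radius $\delta/2$ centered in the set in question. On such a cap $PQ=-q$. As $w=U^{\mu-\sigma}+Q+\E(\sigma)-F$, Lemma \ref{core} applies when $q$ is small.
\end{proof}

\section{Equilibrium Support for Point Charges}\label{charges}

\begin{thm}\label{one}
Let $Q(x)=qK(x-a)$ with $a\in\Sd$ and $q>0$.

(i) If $d-4\le s<d-2$, then $\Sigma$ is a closed cap centered at $-a$. For $s=0$ and $d=3,4$ it is
\[\Sigma=\Big\{x:\ |x-a|\ge2\Big(\frac q{1+q}\Big)^{1/d}\Big\}.\]

(ii) If $0\le s<d-4$, then either $\Sigma$ is a finite union of spheres $\{|x-a|=r\}$ with $0<r<2$, or there is an infinite sequence $0<r_1<r_2<\cdots$ with limit $r_\infty\le2$ such that
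\[\Sigma=\{|x-a|\ge r_\infty\}\cup\bigcup_{j=1}^\infty\{|x-a|=r_j\}.\]
The second alternative holds, with $r_\infty<2$, for all sufficiently small $q$.
\end{thm}

\begin{proof}
Project stereographically from $a$, so that $-a$ goes to $0$ and
\[|x-x'|=\frac{2|z-z'|}{\sqrt{(1+|z|^2)(1+|z'|^2)}},\qquad|x-a|=\frac2{\sqrt{1+|z|^2}} .\]
Let $t=|z|^2$, let $\mu^*$ be the image of a probability measure $\mu$, and put $\lambda=(1+t)^{s/2}\mu^*$. Then $U^\mu+Q-F$ becomes
\begin{equation}\label{stereo}
\begin{cases}2^{-s}(1+t)^{s/2}\big[U^\lambda+q-2^sF(1+t)^{-s/2}\big],&s>0,\\[2pt] U^\lambda+\frac{1+q}2\log(1+t)+\mathrm{const},&s=0.\end{cases}
\end{equation}
For the equilibrium measure, $\lambda$ is radial by uniqueness and has compact support, and $F>0$ if $s>0$. By \eqref{g}, the field in \eqref{stereo} is of Bernstein type. So (ii) follows from Theorems \ref{structure} and \ref{influence}.

For (i) we have $1<m\le2$. Let $g$ be as in \eqref{g}, and for $b>0$ put $h_b=(g(b)-g)_+$. This function is convex. Hence $\nu_b=J^{2-m}h_b''$, with $J^0$ the identity, is a positive measure with support $[0,b]$, and $J^m\nu_b=h_b$. Let $\lambda_b$ correspond to $\nu_b$ as in \eqref{fact}. The function $h_b+g$ is constant on $[0,b]$ and increasing afterwards. Therefore
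\[U^{\lambda_b}-U^{\lambda_b}(0)+Tg=T(h_b+g)\]
vanishes on $[0,b]$ and is positive beyond. It remains to normalize.

If $s=0$, the mass of $\lambda_b$ is $2h_b(0)=2(1-(1+b)^{-d/2})$. Divide by it and compare with \eqref{stereo}. By Theorem \ref{frost}, we get the equilibrium measure for the charge $q$ given by $(1+b)^{-d/2}=q/(1+q)$.

If $s>0$, then $U^{\lambda_b}(0)=h_b(0)/c_s$. Let $\mu_b$ be the measure on $\Sd$ corresponding to $\lambda_b$, and $M_b$ its mass. Then $\mu_b/M_b$ is the equilibrium measure for $q=(1+b)^{-d/2}/(c_sM_b)$. Now
\[M_b\,\E(\sigma)=\int U^{\mu_b}d\sigma,\qquad U^{\lambda_b}(t)=\int_0^1(1-x)^{m-1}x^{s/2-1}h_b(tx)\,dx .\]
So $M_b$ increases continuously from $0$, and $q$ takes every positive value.
\end{proof}

{\bf Remark:} The proof explains the threshold. A cap corresponds to the function $h_b$, which has a corner at $b$. Such a function can be $J^m$ of a measure only when $m\le2$.

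When $d-s$ is an even integer, weak charges act separately, as they do for $s=d-2$ in \cite{BDSW}.

\begin{thm}\label{many}
Let $d-s\ge4$ be an even integer, let $a_1,\dots,a_n\in\Sd$ be distinct, and let the total charge in \eqref{Q} be sufficiently small. Then there are disjoint open caps $C_i$ centered at $a_i$ with the following property. If $d-s=4$, then $\Sigma=\Sd\setminus\bigcup C_i$. If $d-s\ge6$, then $\Sigma$ consists of $\Sd\setminus\bigcup C_i$ and, in each $C_i$, an infinite sequence of spheres about $a_i$ which increase to $\partial C_i$.
\end{thm}

\begin{proof}
Choose $\delta<1$ so that the open caps $B_i$ of radius $2\delta$ about the $a_i$ are disjoint. By \eqref{eq} and (P3),
\[\cP w=\mu+\sum_iq_i\delta_{a_i}-A\sigma\]
for a constant $A$. By Theorem \ref{influence}, outside the closed caps of radius $\delta$ we have $w=0$ and $\mu=A\sigma$, with $A>0$.

Let $\mu_i$ equal $\mu$ on $B_i$ and $A\sigma$ elsewhere. Since $\cP$ is local, $\cP(w\one_{B_i})=\mu_i+q_i\delta_{a_i}-A\sigma$. Hence, for some constant $F_i$,
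\[U^{\mu_i}+q_iK(\cdot-a_i)-F_i=w\one_{B_i}\quad\text{a.e.}\]
The equality holds at every point other than $a_i$. Indeed, the difference of the two sides is continuous in $B_i\setminus\{a_i\}$, and each side is continuous off the closed cap of radius $\delta$ about $a_i$.

By Theorem \ref{frost}, $\mu_i/\mu_i(\Sd)$ is the equilibrium measure for the single charge $q_i/\mu_i(\Sd)$ at $a_i$. Its support agrees with $\Sigma$ in $B_i$ and contains all points at distance more than $\delta$ from $a_i$. Theorem \ref{one} completes the proof.
\end{proof}

\section{Fields without Symmetry}\label{nosym}

Call a point of $\partial\Sigma$ \emph{regular} if, near it, $\Sigma$ is one closed side of a $C^\infty$ hypersurface.

\begin{thm}\label{generic}
Let $d-s\ge6$ be an even integer. The fields $Q\in C^\infty(\Sd)$ for which $\Sigma$ has at least one regular boundary point form a meagre subset of $C^\infty(\Sd)$. On the other hand, there is a nonempty open set of smooth fields for which $\Sigma\ne\Sd$ and $\Sigma$ has interior points.
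\end{thm}

The idea is that a suitable perturbation of $Q$ creates, to first order, a layer of order $m-1\ge2$ on a regular boundary. Moving a smooth boundary cannot produce such a layer.

\begin{proof}
We begin with the second claim. Comparing $\mu$ with $\sigma$ gives $\E(\mu-\sigma)\le-2\langle Q,\mu-\sigma\rangle$. As in Theorem \ref{influence}, it follows that $w\to0$ in $H^m$ when $Q\to0$ in $H^m$. Consider the open set of fields for which $\|Q\|_{H^m}$ is small, $PQ<1/4$ on a fixed small closed cap, and $PQ>1$ somewhere. It contains the potential of a sufficiently narrow smooth bump of height $2$ placed off the cap. For these fields $\Sigma$ has interior points by Lemma \ref{core}. Also $\Sigma\ne\Sd$, since otherwise $\mu=1-PQ$ would not be positive.

\smallskip
STEP 1: Reduction. Fix $n$ so large that functions on a ball of $\R^{d-1}$ which are bounded in $C^n$ and are $O(\varepsilon)$ in $H^{-m}$ are uniformly $O(\varepsilon^{4/5})$ on smaller balls. This is possible by interpolation. Let $N=n+4m+2$.

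For a coordinate cylinder $Z=\{|x'|<r,\ |x_d|<r\}$ and an integer $j$, let $\mathcal R$ be the set of smooth fields for which
\[\Sigma\cap Z=\{x_d\le\zeta(x')\},\qquad\zeta\in C^\infty,\quad|\zeta|\le r/2,\quad\|\zeta\|_{C^N}\le j .\]
Countably many such sets cover all fields with a regular point. So it suffices to show that $\mathcal R$ is nowhere dense.

By \eqref{eq} and (P3), $\cP w=\mu-f$, where $f=1-PQ-\kappa\int w\,d\sigma$. Let $Q\in\mathcal R$. Then $w\in H^m$ vanishes below the graph of $\zeta$, and above the graph it solves $\cP w=-f$ with zero Dirichlet data. By the boundary estimates of \cite{ADN}, $w$ is smooth up to the graph from above. Its local $C^{n+2m}$ norms there are controlled by $j$, $\|w\|_{H^m}$ and $\|f\|_{C^N}$. Thus $\mu-f\one_\Sigma$ is, in $Z$, a sum of multiple layers on the graph. Since $\mu$ is a measure, only the single layer is present:
\begin{equation}\label{layer}
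\mu=f\one_{\{x_d<\zeta\}}+\rho(x')\,\delta(x_d-\zeta(x')),
\end{equation}
with the same control on the local $C^n$ norms of $\rho$.

Suppose that $\mathcal R$ is dense in a nonempty open set. The condition that $PQ$ be a Morse function is open and dense. So that open set contains some $Q_0\in\mathcal R$ for which $f_0$ has finitely many critical points. Change coordinates so that $\zeta_0=0$.

Let $\varphi=\chi x_d^m$, where $\chi\in C_c^\infty(Z)$ equals $1$ near the origin and is chosen so that $\varphi$ has $\sigma$-integral zero on each side of $\{x_d=0\}$. Put $u=\varphi\one_{\{x_d>0\}}\in H^m$. By density there are $Q_\varepsilon\in\mathcal R$ with $(Q_\varepsilon-Q_0)/\varepsilon\to\varphi$ in $C^\infty$, along a sequence $\varepsilon\downarrow0$.

\smallskip
STEP 2: The first variation. Let $v_\varepsilon=(w_\varepsilon-w_0)/\varepsilon$. By \eqref{F}, $\langle w_\varepsilon-w_0,\mu_\varepsilon-\mu_0\rangle\le0$. So \eqref{eq} gives
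\[\langle Pv_\varepsilon,v_\varepsilon\rangle\le\langle P(Q_\varepsilon-Q_0)/\varepsilon,\,v_\varepsilon\rangle .\]
The $v_\varepsilon$ vanish on a fixed open set, so they are bounded in $H^m$. Along a subsequence, $v_\varepsilon\to v$ weakly and $\zeta_\varepsilon\to\zeta_*$ locally uniformly.

Then $\mu_0=0$ above the graph of $\zeta_*$, so $\zeta_*\ge0$. Also $w_0=0$ below this graph, so $f_0=0$ on $\{0<x_d<\zeta_*\}$. By the choice of $Q_0$, this forces $\zeta_*=0$.

It follows that $v=0$ in $Z\cap\{x_d<0\}$, and that $Pv=P\varphi$ in $Z\cap\{x_d>0\}$. Since $u$ belongs to $H_0^m$ of the latter set, $\langle Pv,u\rangle=\langle P\varphi,u\rangle$. The function $\varphi-u$ has mean zero and is supported where $u$ and $v$ vanish. By (P3) it is orthogonal to both of them for the form $\langle P\cdot,\cdot\rangle$. Therefore
\[\langle Pv,v\rangle\le\langle P\varphi,v\rangle=\langle Pu,v\rangle=\langle Pu,u\rangle .\]
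So $\langle P(v-u),v-u\rangle\le0$, and $v=u$. In particular $(f_\varepsilon-f_0)/\varepsilon\to-\cP\varphi$ smoothly.

Now consider, in $Z$,
\[\tau_\varepsilon=\mu_\varepsilon-\mu_0-(f_\varepsilon-f_0)\one_{\{x_d<0\}}=\cP(w_\varepsilon-w_0)+(f_\varepsilon-f_0)\one_{\{x_d>0\}} .\]
The distributions $\tau_\varepsilon/\varepsilon$ are bounded in $H^{-m}$ and converge to $\cP u-(\cP\varphi)\one_{\{x_d>0\}}$. This limit has the form $\sum_{i<m}b_i(x')\delta^{(i)}(x_d)$. By ellipticity, $b_{m-1}$ has no zeros near the origin.

\smallskip
STEP 3: Moments. Absorb the smooth positive density of $\sigma$ into $f$ and $\rho$, and write $\zeta=\zeta_\varepsilon$. By \eqref{layer}, the moments of $\tau_\varepsilon$ in the variable $x_d$ are
\[M_0=\int_0^\zeta f_\varepsilon\,dx_d+\rho_\varepsilon-\rho_0,\qquad M_i=\int_0^\zeta x_d^if_\varepsilon\,dx_d+\rho_\varepsilon\zeta^i\quad(i\ge1).\]
As functions of $x'$ near $0$, they are bounded in $C^n$ and are $O(\varepsilon)$ in $H^{-m}$. Hence $M_0$ and $M_1$ are uniformly $O(\varepsilon^{4/5})$. By Step 2, on a small ball about $0$ the function $M_{m-1}/\varepsilon$ converges weakly to a function without zeros. We obtain a contradiction by showing that $M_{m-1}=o(\varepsilon)$ uniformly on some open subset of this ball.

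Suppose first that $\rho_0$ is positive at some point of the ball. The bound on $M_0$ gives $\rho_\varepsilon\to\rho_0$. Near that point, $M_1=\zeta(\rho_\varepsilon+O(\zeta))$ then gives $\zeta=O(\varepsilon^{4/5})$. As $m-1\ge2$, we get $M_{m-1}=O(\zeta^2)=o(\varepsilon)$.

Suppose next that $\rho_0=0$ on the ball. Either $f_0(x',0)$ is nonzero somewhere on the ball, or it vanishes identically and $\partial_df_0(x',0)$ is nonzero somewhere. In both cases $|f_0|\ge c|x_d|$ near some point, with $c>0$. There $f_0$ has one sign between $0$ and $\zeta$, so
\[\frac c6|\zeta|^3\le L:=\Big|\int_0^\zeta(\zeta-x_d)f_0\,dx_d\Big|=|\zeta M_0-M_1|+O(\varepsilon)=O(\varepsilon^{4/5}).\]
Thus $\zeta=O(\varepsilon^{4/15})$. Using $m-1\ge2$ again,
\[M_{m-1}=\zeta^{m-1}M_0+\int_0^\zeta(x_d^{m-1}-\zeta^{m-1})f_\varepsilon\,dx_d=O\big(|\zeta|(|M_0|+L+\varepsilon)\big).\]
This is $O(\varepsilon^{16/15})$, which completes the proof.
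\end{proof}

{\bf Remark:} Theorems \ref{many} and \ref{generic} use the locality of $\cP$, and we have not proved them for other values of $d-s$. Nor do we describe the support when the caps $C_i$ of different charges meet.

\section{Examples}\label{examples}

\subsection{A real analytic field}
Let $s=0$ and $Q(x)=\frac{1+q}2\log(1+|x|^2)$ on $\R^d$. This field is admissible and real analytic. By \eqref{stereo} and Theorem \ref{one}, its equilibrium support is a ball for $d=3,4$. For every $d\ge5$ and all small $q>0$, it is a ball of positive radius surrounded by infinitely many spheres. So the finiteness theorems of \cite{DKM} and \cite{Sa} have no analogue for logarithmic energy in dimensions $d\ge5$.

\subsection{Power fields}
Let $0\le s<d-4$ and $u(t)=G(t,1)$. By \eqref{fact},
\[\omega(t):=-u'(t)=c_s(m-1)\int_0^1(1-x)^{m-1}x^{s/2}(1-tx)_+^{m-2}dx .\]
This function is positive, bounded, continuous and strictly decreasing. Put
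\[\gamma_*=\frac{2\,\omega(1)}{\int_0^1\omega(t)\,dt}\in(0,2).\]
The range of exponents for which the support is one sphere was found in \cite{CMSVW}. The new part of the next theorem is the second one. We prove both, since one computation serves for the two.

\begin{thm}\label{power}
Let $0\le s<d-4$ and $Q(x)=c|x|^\gamma$ on $\R^d$, with $c,\gamma>0$. If $\gamma\ge\gamma_*$, the equilibrium support is one sphere. If $\gamma<\gamma_*$, it consists of a closed ball about the origin, possibly of radius zero, and an infinite sequence of spheres decreasing to it.
\end{thm}

\begin{proof}
Substitute $x=e^a$ and $t=e^b$ in the integral for $\omega$. Since $m>2$, the integrand is log-concave in $(a,b)$. Marginals of log-concave functions are log-concave \cite{Pr}, so $\log\omega(e^b)$ is concave. Hence
\[R(z)=\int_0^1\frac{\omega(zx)}{\omega(z)}\,dx\]
is nondecreasing in $z$, and $R(1)=2/\gamma_*$. Put
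\[\Phi(z)=u(0)-u(z)+\tfrac2\gamma zu'(z)=z\,\omega(z)\big(R(z)-\tfrac2\gamma\big).\]

Let $\gamma<\gamma_*$, so that $\Phi<0$ on $(0,1]$. Suppose that the smallest point $t_1$ of the support, in the variable $t$, is positive. Then $w(t_1)=w'(t_1)=0$, and
\[0\le w(0)-w(t_1)+\tfrac2\gamma t_1w'(t_1)=\int\tau^{-s/2}\,\Phi(t_1/\tau)\,d\mu(\tau)<0,\]
because the contributions of the field cancel. This is a contradiction. So $0\in\Sigma$, and Theorem \ref{structure} applies.

Let $\gamma\ge\gamma_*$. Choose $\tau>0$ so that $p(z)=G(\tau z,\tau)+c(\tau z)^{\gamma/2}$ satisfies $p'(1)=0$. Then $p'(z)$ has the sign of $\omega(1)-z^{1-\gamma/2}\omega(z)$, and
\[p(0)-p(1)=\tau^{-s/2}\Phi(1)\ge0 .\]
Since $\omega$ is bounded and strictly decreasing, $p$ is not constant on $[0,1]$. So $p'<0$ somewhere in $(0,1)$. By log-concavity, $\{p'<0\}$ is then an interval $(z_0,1)$. Hence $p\ge p(1)$ everywhere, and the uniform measure on $|x|^2=\tau$ satisfies \eqref{F}.
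\end{proof}

For $s=0$ we have $\gamma_*>2\omega(1)/\omega(0)=d/(d-2)>1$. So the logarithmic equilibrium support in the field $|x|$ has infinitely many components in every dimension $d\ge5$. In $\R^6$, for instance, $\omega(t)=\frac13(1-\frac t4)$ on $[0,1]$. The number of components there jumps from one to infinity as $\gamma$ falls below $12/7$.

\end{document}
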